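\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Theorem*}{Theorem}

\newcommand{\hh}{\mathbb H}
\newcommand{\rr}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Constant mean curvature surfaces of any genus in $\hh^2\times\rr$ with convex planar boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}
We construct compact embedded constant mean curvature surfaces of every genus in $\hh^2\times\rr$ that lie above a horizontal slice and are bounded by a strictly convex curve of that slice. Hence the Ros--Rosenberg problem has a negative answer in $\hh^2\times\rr$. The mean curvature can be any number close enough to $\frac12$, and the curvature of the boundary can be made uniformly as close to $1$ as one wishes. In particular, horoconvexity is the optimal hypothesis in a theorem of Nelli, Sa Earp, Santos and Toubiana.}

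\section{Introduction}

Does a convex planar boundary force a constant mean curvature surface to be a disk? More precisely, let $M$ be a compact embedded surface with constant mean curvature $H$, bounded by a convex curve $\Gamma$ of a plane $P$ and lying on one side of $P$. One asks whether $M$ has genus zero. The question goes back to the work of A. Ros and H. Rosenberg \cite{RR} in $\rr^3$, and we call it the Ros--Rosenberg problem.

When $\Gamma$ is a circle, Alexandrov reflection shows that $M$ is a spherical cap. For circles, the halfspace hypothesis can be replaced by transversality along the boundary \cite{BMRS}, and immersed disks have recently been classified by J. M. Espinar \cite{E} and by D. Maximo and I. Nunes \cite{MN}.

Without symmetry, the results we know of are all affirmative, and all relate the shape of $\Gamma$ to $H$. Ros and Rosenberg \cite[Theorem 2]{RR} proved that $M$ is a disk when $H$ is small in terms of the curvature of $\Gamma$. B. Semmler \cite{S} treated $\hh^3$, and B. Nelli and B. Semmler \cite{NS} treated the higher order mean curvatures in Euclidean space. In $\hh^n\times\rr$, with $P$ a horizontal slice, B. Nelli and G. Pipoli \cite{NP} proved that $M$ is a disk if $H>\frac{n-1}{n}$ and $\Gamma$ is small, pinched and \emph{horoconvex}, that is, with principal curvatures larger than $1$. See also \cite{NPR}. Up to the critical value of $H$, horoconvexity alone suffices. For surfaces this is due to B. Nelli, R. Sa Earp, W. Santos and E. Toubiana, and the higher dimensional version is in \cite{BS}.

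\begin{Theorem*}[{\cite[Theorem 2.2]{NSST}}]
A compact embedded surface of $\hh^2\times\rr$ with constant mean curvature $0<H\le\frac12$, bounded by a Jordan curve of a slice with curvature $\kappa>1$, is a vertical graph, hence a disk.
\end{Theorem*}

Here we show that the Ros--Rosenberg problem has a negative answer in $\hh^2\times\rr$, even for curves of almost constant curvature (see Theorem \ref{main}).

\begin{Theorem*}
For every integer $g\ge1$ and every $\varepsilon\in(0,1)$ there is $\delta>0$ with the following property. If $|H-\frac12|<\delta$, there is a compact connected embedded surface $M\subset\hh^2\times[0,\infty)$ of genus $g$ and constant mean curvature $H$, whose boundary $M\cap(\hh^2\times\{0\})$ is a smooth Jordan curve with curvature
$$1-\varepsilon<\kappa<1+\varepsilon .$$
\end{Theorem*}

To our knowledge, no example of positive genus was known for this problem in any of the spaces mentioned above. The examples occur below, at, and above the critical mean curvature. At $H=\frac12$ the two theorems give the exact threshold: the condition $\kappa>\kappa_0$ allows only disks if $\kappa_0\ge1$, and allows every genus if $\kappa_0<1$. We do not settle the problem in $\rr^3$, nor for general horoconvex curves with $H>\frac12$.

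The construction rests on two features of $\hh^2\times\rr$. A convex domain of $\hh^2$ may consist of large lobes joined by long corridors of bounded width. Moreover, for $H$ close to $\frac12$, a surface standing on a large lobe overhangs it by an arbitrarily large amount. We start from a rotational cap and let lobes grow out of its boundary, so that the overhanging parts move towards each other. If they touch, a small catenoidal neck at the contact point creates a handle.

The main obstacle is that the parts could merge from the bottom up, like a zipper, and so remain an embedded disk. A second obstacle is that we have neither uniqueness nor nondegeneracy for the disks. We deal with these by means of:
\begin{itemize}
\item an explicit immersed barrier, the \emph{double horn}, which keeps a tunnel open above a corridor of any given width;
\item a parity argument in the manner of F. Tomi and A. Tromba \cite{TT} and B. White \cite{W}, combined with the freedom to move the boundary slightly inside the slice.
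\end{itemize}
The necks are inserted by a variant of the connected sum construction of R. Mazzeo, F. Pacard and D. Pollack \cite{MPP}.

The double horn is built in Section \ref{sec-horn}, and the other barriers are collected in Section \ref{sec-comp}. Section \ref{sec-contact} shows that embedded disks can degenerate only by touching themselves, and turns contact points into handles. The main theorem is proved in Section \ref{sec-main}. A list of notations is given in the Appendix.

Throughout, $t$ is the height, $P=\{t=0\}$ is identified with $\hh^2$, and $D(y,R)\subset P$ is the open disk with center $y$ and radius $R$. The mean curvature of the boundary of a region is the average of the principal curvatures with respect to the inner normal.

\section{The double horn in $\hh^2\times\rr$}\label{sec-horn}

Fix a geodesic $\gamma\subset P$ through a point $o$. In Fermi coordinates, with $\gamma=\{\rho=0\}$ and $x(o)=0$, the metric is
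$$\cosh^2\!\rho\,dx^2+d\rho^2+dt^2 .$$
Put $c=\cosh\rho$. Given a function $Y(c,t)$ with $Y_c<0$, define
\begin{equation}\label{pjm}
p=-cY_c,\qquad j=-\frac{Y_t}{p},\qquad m=\Big(1+j^2-\frac1{c^2}+\frac1{c^2p^2}\Big)^{-1/2}.
\end{equation}
The outer unit normal of the region $\{x\le Y\}$ has components $m\tanh\rho$ along $\partial_\rho$ and $mj$ along $\partial_t$. Taking its divergence, we find that the mean curvature $H_Y$ of the boundary satisfies
\begin{equation}\label{HY}
2H_Y=m+\Big(c-\frac1c\Big)m_c+(mj)_t .
\end{equation}

Let $z_0\ge15$ and $A>0$ be parameters. For $t\ge0$ set
$$z=t+z_0,\qquad b=\frac3{2z},\qquad \lambda=Az^{-3/2},\qquad F(\tau)=\int_1^\tau\frac{\sqrt{1+s^2}}{s}\,ds,$$
and consider the function
$$X(c,t)=2Az^{-1/2}-F(c\lambda).$$
Note that $F$ is increasing, $F(1)=0$ and $F(\tau)\le\tau$.

\begin{Remark}{\em
For constant $\lambda$, the surface $x=-\lambda t-F(c\lambda)$ has mean curvature $\frac12$. It belongs to the class of hyperbolic screw motion surfaces studied by R. Sa Earp \cite{SE}. In $X$ the slope $\lambda$ varies with the height. For large $A$, the surface $x=X$ looks like an almost horizontal tube near $P$. Higher up it becomes a wall, which finally leans back over the tube.}
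\end{Remark}

\begin{Lemma}\label{lem-X}
If $z_0$ is large enough, then $2H_X\ge1+b^2/7$ on $\{t\ge0\}$, for every $A>0$.
\end{Lemma}

\begin{proof}
For $Y=X$ we have $p=\sqrt{1+c^2\lambda^2}$ and $X_t=-\lambda+bp$. Set
$$q=\frac\lambda p=(c^2+\lambda^{-2})^{-1/2},\qquad\text{so that}\quad 0<q\le cq<1 .$$
Then
$$j=q-b,\qquad m^{-2}=1+b^2-2bq,$$
$$q_c=-cq^3,\qquad q_t=-bq(1-c^2q^2),\qquad b_t=-\tfrac23b^2 .$$
Substituting in \eqref{HY} gives
\begin{align*}
\frac{2H_X}{m^3}&=m^{-2}-(c^2-1)bq^3+(1-bq)q_t-(1-q^2)b_t\\
&=1-3bq+bq^3+\tfrac53b^2-\tfrac23b^2q^2+b^2q^2(1-c^2q^2).
\end{align*}
On the other hand $m^{-3}=1-3bq+\frac32b^2+\frac32b^2q^2+O(b^3)$, with an absolute constant in the remainder. Hence
$$\frac{2H_X-1}{m^3}\ge\frac{b^2}6+bq^2\Big(q-\frac{13}6b\Big)-Cb^3 .$$
The middle term is at least $-(13/6)^3b^4$, and $m=1+O(b)$. Since $b\le3/(2z_0)$, the lemma follows.
\end{proof}

We now modify $X$ in two places. The tube will end in a waist, and the region will contain a vertical halfspace. Set $\Lambda=Az_0^{-1/2}$, and take $A$ so large that $\Lambda>3$ and $\lambda\ge1$ for $0\le t\le8z_0$. Then
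\begin{equation}\label{Xbounds}
X(c,0)\ge\Lambda\Big(2-\frac c{z_0}\Big),\qquad X(c,8z_0)\le\tfrac23\Lambda<\Lambda-1 .
\end{equation}
Fix a smooth function $\chi$ on $(-\infty,0]$ such that $\chi=0$ on $(-\infty,-1]$, $\chi>-1$ on $(-\infty,0)$, and $\chi(s)=-1-s$ near $0$. For $\eta>0$ put
$$e_0(s)=\eta\min(s,0)^4\quad(s\in\rr),\qquad e_1(s)=e_0(s)+\chi(s-\Lambda)\quad(s\le\Lambda).$$
Let $\Theta_i$ be the primitives of $(1+e_i)^{-1/2}$ such that $\Theta_1(\Lambda)=0$ and $\Theta_0=\Theta_1$ on $(-\infty,\Lambda-1]$. By \eqref{Xbounds}, the two expressions in
$$Y=\begin{cases}\Theta_1(\min(X,\Lambda))&\text{if }0\le t\le8z_0,\\ \Theta_0(X)&\text{if }t\ge8z_0\end{cases}$$
agree near $t=8z_0$.

\begin{Definition}{\em
Let $B=\{t\ge0,\ x\le Y\}$ and let $B^*$ be its mirror image in the plane $\{x=0\}$. The \emph{double horn} $\cB$ is obtained from the disjoint union of $B$ and $B^*$ by identifying the two copies of
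$$Q=\{x=0,\ 0\le t\le8z_0,\ X\ge\Lambda\}.$$
We denote by $\pi:\cB\to\hh^2\times[0,\infty)$ the natural map. The \emph{wall} $\Sigma\subset\cB$ is the closure of the union of $\{x=Y\}\setminus Q$ and its mirror image. The \emph{waist} is $\omega=Q\cap\{X=\Lambda\}$.}
\end{Definition}

The map $\pi$ is proper. It is not injective, because $B$ and $B^*$ overlap at large heights.

\begin{Lemma}\label{lem-horn}
For every $\rho_0>0$ one can choose $z_0,A,\eta$ and $\ell>0$ so that the following hold.
\begin{enumerate}
\item On $\cB\setminus\Sigma$, the map $\pi$ is a local homeomorphism into $\hh^2\times[0,\infty)$. Near a point of $\Sigma$, it identifies $\cB$ with one side of a $C^2$ surface whose mean curvature is at least $\frac12+\frac{b^2}{16}$.
\item $B\setminus\Sigma$ contains the sets $\{x\le-\ell,\ t\ge0\}$ and $\{x\le0,\ |\rho|\le\rho_0,\ t=0\}$.
\item The waist $\omega$ is an arc with endpoints in $P\cap\{|\rho|>\rho_0\}$, and $\pi^{-1}(\omega)\subset\Sigma$.
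\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $z_0>\cosh\rho_0$ as in Lemma \ref{lem-X}. The letters $p,j,m$ refer to $X$.

1. Replacing $X$ by $\Theta_i(X)$ in \eqref{pjm} leaves $j$ unchanged and turns $m^{-2}$ into $m^{-2}+E$, where
$$E=\frac{e_i(X)}{c^2p^2}.$$
We have $m^{-2}\ge\frac45$, and the quantities $m^{-2}$, $c(m^{-2})_c$, $(m^{-2})_t$, $j$, $j_t$ are bounded by absolute constants. So, as long as $|E|\le\frac12$, formula \eqref{HY} gives
$$|H_Y-H_X|\le C\big(|E|+c|E_c|+|E_t|\big).$$
Since $c|X_c|$, $|X_t|$, $c|p_c|$ and $|p_t|$ are at most $2p$,
\begin{equation}\label{Eest}
|E|+c|E_c|+|E_t|\le C\Big(\frac{|e_i(X)|}{c^2p^2}+\frac{|e_i'(X)|}{c^2p}\Big).
\end{equation}
There are two regions where $E\neq0$.

Where $t\le8z_0$ and $\Lambda-1\le X<\Lambda$, the right-hand side of \eqref{Eest} is at most $C/\lambda$. We fix $A$ so large that this is a sufficiently small multiple of $b^2$ for $t\le 8z_0$.

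Where $X\le0$, we have $|X|\le F(c\lambda)\le c\lambda\le p$. The right-hand side of \eqref{Eest} is then at most $C\eta\lambda^2\le C\eta A^2b^2$, and we fix $\eta$ small.

With these choices $2H_Y\ge1+b^2/8$ on $\{x=Y\}\setminus Q$. Near $\omega$ we have $\Theta_1(s)=-2\sqrt{\Lambda-s}$, so there $B\cup B^*$ is the region $\{X+x^2/4\ge\Lambda\}$. Its boundary is smooth. Indeed $X_\rho\ne0$ for $\rho\ne0$, while
\begin{equation}\label{Xt}
X_t=p(b-q)<0\qquad\text{for }\rho=0,\ 0\le t\le8z_0,
\end{equation}
because $q\ge1/\sqrt2$ there. The mean curvature bound extends to $\omega$ by continuity. Near a point of $Q\setminus\omega$, the sets $B$ and $B^*$ are $\{x\le0\}$ and $\{x\ge0\}$. This proves the first statement.

2. The function $(1+\eta s^4)^{-1/2}$ is integrable at $-\infty$, so $Y$ is bounded below. Take $\ell>-\inf Y$. The second inclusion follows from \eqref{Xbounds}.

3. The function $X$ is strictly decreasing in $c$ and tends to $-\infty$ as $c\to\infty$. Together with \eqref{Xbounds} and \eqref{Xt}, this shows that $Q$ is a topological half-disk, bounded by a segment of $P$ and by the arc $\omega$. The endpoints of $\omega$ satisfy $c\ge z_0$. The copies of $\omega$ in $B$ and $B^*$ are identified and belong to $\Sigma$.
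\end{proof}

\section{Comparison surfaces}\label{sec-comp}

From now on $H$ is close to $\frac12$. A \emph{spanning surface} is a smooth compact connected immersed surface $M$ with constant mean curvature $H$ such that:
\begin{itemize}
\item $\partial M$ is mapped diffeomorphically onto a Jordan curve $\Gamma=\partial\Omega\subset P$;
\item the interior of $M$ lies in $\{t>0\}$, and $M$ is transverse to $P$ along $\Gamma$.
\end{itemize}
If $M$ is embedded, $W$ denotes the compact region bounded by $M\cup\Omega$. Looking at a highest point, one sees that the mean curvature vector points into $W$.

\subsection{Rotational caps}

Define
$$u_H(r)=\int_0^r\frac{2H\tanh(s/2)}{\sqrt{1-4H^2\tanh^2(s/2)}}\,ds .$$
This function is convex, and $u_{1/2}(r)=2\cosh\frac r2-2$. On any given bounded interval, $u_H$ is defined for $H$ close to $\frac12$ and converges to $u_{1/2}$ as $H\to\frac12$. The solid cap
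$$\cC(y,R)=\{0\le t\le u_H(R)-u_H(\dist_{\hh^2}(\cdot,y))\}$$
is bounded by $D(y,R)$ and by a graph with mean curvature $H$, see \cite{NSST}.

\begin{Lemma}\label{lem-cap}
Let $M$ be a spanning surface, and assume that the caps below are defined.
\begin{enumerate}
\item If $M$ is embedded and $D(y,R)\subset\Omega$, then $\cC(y,R)\subset W$.
\item If $\Omega\subset D(y,R)$ and $M\subset\cC(y,R_1)$ for some $R_1>R$, then $M\subset\cC(y,R)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let the radius of the cap increase from $0$ to $R$ in the first case, and decrease from $R_1$ to $R$ in the second. A first contact with $M$ at a radius different from $R$ is interior. By the strong maximum principle $M$ would then coincide with the top of that cap, whose boundary is disjoint from $\Gamma$.
\end{proof}

\subsection{Surfaces invariant by horizontal translations}

\begin{Lemma}\label{lem-wedge}
Given $R>0$, the following holds for $H$ close enough to $\frac12$. Let $M\subset\cC(o,R)$ be an embedded spanning surface. Assume that $\Omega$ is convex and that each point of $\Gamma$ is on the boundary of a disk of radius $r_0$ contained in $\Omega$. Then there is $c_0=c_0(R,r_0,H)>0$ such that
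\begin{equation}\label{wedge}
t\ge c_0\dist(\cdot,\Gamma)\qquad\text{on }M.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varrho$ be the signed distance to a geodesic tangent to $\Gamma$, negative on $\Omega$. Then $\varrho\le2R$ on $M$. For $H$ close to $\frac12$, the function
$$\theta(s)=\frac{2H\sinh s+e^{-2R-2}}{\cosh s}$$
takes values in $(0,1)$ on $[0,2R+1]$. Set $\phi(\varrho)=\int_0^\varrho\theta(1-\theta^2)^{-1/2}ds$. Since $(\theta\cosh s)'=2H\cosh s$, the graph $t=\phi(\varrho)$ has mean curvature $H$ with respect to the upward normal.

Suppose that $\phi(\varrho)-t$ has a positive maximum on $M\cap\{\varrho\ge0\}$. It is attained only at interior points with $\varrho>0$. By the strong maximum principle these points form an open and closed subset of $M$, which is impossible. So $t\ge\phi(\varrho)$ for every tangent geodesic, and this gives \eqref{wedge} at the points not lying over $\Omega$.

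Consider now a point of $M$ over $y\in\Omega$, and let $\sigma=\dist(y,\Gamma)\le R$. By Lemma \ref{lem-cap} and the convexity of $u_H$, its height is at least $\min(\sigma,r_0)\,u_H(r_0)/r_0$.
\end{proof}

\subsection{Lenses}

The next lemma describes the overhang.

\begin{Lemma}\label{lem-rect}
Given $d,T_0>0$, there are $T>T_0$ and $R>2d+1$ such that the following holds for $H$ close enough to $\frac12$. Let $M$ be an embedded spanning surface whose domain $\Omega$ is convex and contains $\{|x|\ge2d\}\cap D(o,R)$. Then $W$ contains the four sides of the rectangle
$$\{\rho=0,\ |x|\le2d+1,\ 0\le t\le T\}.$$
\end{Lemma}

\begin{proof}
Let $\varrho$ be the distance to the halfplane $\{x\ge2d+2\}$. Choose $\mu>0$ with $\tanh(2d+3)+2\mu<1$, and then $T>T_0$ with $\mu T^2>2d+3$. For $1\le s\le2d+3$ consider the lens
$$U_s=\{x\le2d+1,\ \varrho+\mu(t-T)^2\le s\}.$$
It is a compact convex subset of $\{t>0\}$, and $U_1$ is a single point of the plane $\{x=2d+1\}$. The part of $\partial U_s$ outside this plane has mean curvature at most $\frac12\tanh(2d+3)+\mu$, which is less than $H$ if $H$ is close to $\frac12$.

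Any point $y$ of $P\cap\{x=2d+1\}$ is at distance $r-1$ from the center of a disk of radius $r$ contained in $\{x\ge2d\}$, for every $r>1$. Moreover $u_{1/2}(r)-u_{1/2}(r-1)\to\infty$ as $r\to\infty$. Fix $r$ so that this difference exceeds $2T$. By Lemma \ref{lem-cap}, if $R$ is large and $H$ is close to $\frac12$, then $W$ contains the right side of the rectangle, and its interior contains $U_{2d+3}\cap\{x=2d+1\}$.

Suppose that $M$ meets $U_{2d+3}$, and let $s$ be the least value such that $M$ meets $U_s$. Then $U_s\subset W$ touches $M$ at a point with $x<2d+1$, against the comparison of mean curvatures. Hence $U_{2d+3}\subset W$, and $W$ contains the right half of the top side. The same argument applies on the left. The bottom side is in $\Omega$ by convexity.
\end{proof}

\section{Contact points and catenoidal necks}\label{sec-contact}

\begin{Definition}{\em
A \emph{contact} of a spanning surface is a point of $\hh^2\times\rr$ with exactly two preimages, both interior, and with the following property. In suitable normal coordinates $(y,y_3)\in\rr^2\times\rr$ centered at the point, the two sheets are graphs $y_3=u_\pm(y)$ with
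$$u_\pm=O(|y|^2),\qquad u_+\ge u_-,$$
and the mean curvature vector of each sheet points away from the other sheet. The function $h=u_+-u_-$ is the \emph{gap}. It satisfies $\Delta h(0)=4H$. The contact is \emph{nondegenerate} if $\det D^2h(0)\neq0$.}
\end{Definition}

\subsection{Limits of embedded disks}

We follow the blow-up scheme of H. I. Choi and R. Schoen \cite{CS}, and exclude concentration of curvature with the flux formula.

\begin{Lemma}\label{lem-cpt}
Let $R$ and $H$ be as in Lemma \ref{lem-wedge}. Let $M_n\subset\cC(o,R)$ be embedded spanning disks with convex boundaries $\Gamma_n$, converging smoothly to a Jordan curve $\Gamma$. Then a subsequence converges smoothly, up to reparametrization, to a spanning disk all of whose multiple points are contacts.
\end{Lemma}

\begin{proof}
Inequality \eqref{wedge} holds with $c_0$ independent of $n$. The field $Z=\nabla(\cosh\dist_{\hh^2}(\cdot,o)+t^2/2)$ satisfies $\nabla Z\ge\mathrm{Id}$ and is tangent to $P$. Therefore
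$$2\,\mathrm{Area}(M_n)\le\int_{M_n}\dv_{M_n}Z\le2H\int_{W_n}\dv Z+\int_{\Gamma_n}|Z|\le C .$$
The Gauss equation and the Gauss--Bonnet formula then bound $\int_{M_n}|\mathrm{II}|^2$, where $\mathrm{II}$ is the second fundamental form. By the monotonicity formula, in the interior and at the boundary \cite{Al}, the area of $M_n$ in any ball of radius $r$ is at most $Cr^2$.

Suppose that $\mu_n=\max|\mathrm{II}|\to\infty$, and rescale by $\mu_n$ at a maximum point $p_n$. A subsequence converges smoothly, with finite multiplicity, to a properly embedded minimal surface of $\rr^3$ with finite total curvature. This surface has a nonflat component $S$. Recall that a complete embedded minimal surface with finite total curvature is conformally a finitely punctured closed surface, and that its ends are parallel and asymptotic to planes or half-catenoids (see \cite{Sc}).

\medskip\noindent{\bf Case 1: $\mu_n\dist(p_n,\Gamma_n)\to\infty$.} Then $S$ has no boundary. It is two-sided and the sheets converging to it are ordered, so any loop of $S$ is the rescaled limit of loops $\sigma_n\subset M_n$. Since $M_n$ is a disk, $\sigma_n$ bounds a chain $\Delta_n$ in $M_n$. For a Killing field $\zeta$, with $\nu$ the conormal and $N$ the normal,
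$$\Big|\int_{\sigma_n}\langle\zeta,\nu\rangle\Big|=2H\Big|\int_{\Delta_n}\langle\zeta,N\rangle\Big|=O(\mu_n^{-2}).$$
The last estimate holds because $\dv\zeta=0$, so that $\Delta_n$ may be replaced by a small cone over $\sigma_n$. Multiply by $\mu_n$ and pass to the limit. Killing fields span every tangent space, so all fluxes of $S$ vanish. Hence all ends of $S$ are planar. The coordinate orthogonal to them is bounded and harmonic, thus constant, a contradiction.

\medskip\noindent{\bf Case 2: $\mu_n\dist(p_n,\Gamma_n)$ is bounded.} The boundaries converge to a line $l$. By \eqref{wedge}, $S$ lies in a wedge with edge $l$ and opening less than $\pi$. In particular no interior point of $S$ is on $l$. A planar or catenoidal end does not fit in such a wedge, so $\partial S=l$. Schwarz reflection across $l$ gives a complete embedded minimal surface $\widehat S$ with finite total curvature, contained in two opposite wedges.

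An annular end of $\widehat S$ containing at most one of the two ends of $l$ is not disconnected by $l$, so it would lie in a single wedge. Therefore every end of $\widehat S$ contains both ends of $l$, and $\widehat S$ has only one end. Its density at infinity is $1$, so it is a plane, again a contradiction.

\medskip
Thus curvature and area are bounded. By elliptic estimates, a subsequence converges smoothly to an immersed disk with boundary $\Gamma$. It satisfies \eqref{wedge}, so it is transverse to $P$ and its interior lies in $\{t>0\}$.

At a multiple point the sheets are tangent and ordered, being limits of disjoint sheets of $M_n$. The layers between consecutive sheets of $M_n$ are alternately inside and outside $W_n$. If a layer inside $W_n$ collapsed, the difference of the two limit graphs would have Laplacian $-4H$ at a minimum point. Hence there are exactly two sheets, and the point is a contact.
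\end{proof}

\subsection{Jacobi fields}

Let $L=\Delta+|\mathrm{II}|^2+\mathrm{Ric}(N,N)$ be the Jacobi operator of a spanning surface $M$. A \emph{Jacobi field} is a solution of $L\psi=0$, with no boundary condition. Fix $\alpha\in(0,1)$. We need the following form of the Runge property (compare \cite{La}).

\begin{Lemma}\label{lem-runge}
\begin{enumerate}
\item $L:C^{2,\alpha}(M)\to C^{0,\alpha}(M)$ has a bounded right inverse whose boundary values lie in a finite dimensional space of smooth functions.
\item The value, the gradient and the trace-free Hessian of a smooth Jacobi field can be prescribed arbitrarily at finitely many interior points.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $J$ be the finite dimensional space of Jacobi fields vanishing on $\partial M$. The problem $Lu=f$, $u|_{\partial M}=v$ is solvable if and only if
$$\int_Mf\varphi+\int_{\partial M}v\,\partial_\nu\varphi=0\qquad\text{for all }\varphi\in J.$$
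By unique continuation, $\partial_\nu$ is injective on $J$. So each $f$ determines exactly one $v\in\partial_\nu J$ satisfying this condition. This proves the first statement.

Let $\Phi$ be a linear combination of the quantities in the second statement that vanishes on all smooth Jacobi fields. We regard $\Phi$ as a distribution and show that it is zero. Since $\Phi$ vanishes on $J$, there is a distribution $\varphi$, smooth away from the given points, with $L\varphi=\Phi$ and $\varphi|_{\partial M}=0$. By Green's formula, $\partial_\nu\varphi$ is orthogonal to the boundary values of all smooth Jacobi fields, so it belongs to $\partial_\nu J$. After subtracting an element of $J$, the Cauchy data of $\varphi$ vanish. By unique continuation $\varphi$ is supported at the given points. As $L\varphi$ has order at most two, $\varphi$ is a combination of Dirac masses. The second order part of $\Phi$ is then both pure trace and trace-free, so $\varphi=0$ and $\Phi=0$.
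\end{proof}

\subsection{Insertion of the necks}

The next lemma is the analogue of the connected sum theorem of \cite{MPP}. Because the boundary may move in $P$, no assumption on the Jacobi operator is needed.

\begin{Lemma}\label{lem-neck}
Let $M$ be a spanning disk whose multiple points are all nondegenerate contacts, and assume that there are at least $g$ of them. Then there are embedded spanning surfaces of genus $g$, with the same mean curvature, whose boundaries are arbitrarily $C^2$ close to $\partial M$.
\end{Lemma}

\begin{proof}
Nondegenerate contacts are isolated, hence finite in number. We deform $M$ along a fixed smooth family of transverse curves. These lie in $P$ along $\partial M$, and near the contacts they are chosen so that a function $u$ turns the two sheets into $y_3=u_\pm\pm u$. Let $\cL$ be the linearization of twice the mean curvature. It is $L$ composed with multiplication by a positive function, so Lemma \ref{lem-runge} applies to it.

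By that lemma and the implicit function theorem, $M$ belongs to a smooth finite dimensional family of spanning disks on which the minimum values of the gaps are independent coordinates. We keep $g$ of these values equal to zero and make the others positive. So we may assume that $M$ has exactly $g$ contacts, and we choose the coordinates and the transverse curves anew for this disk.

\medskip\noindent{\bf Step 1: the model operators.}
Put $r=|y|$ near the $2g$ preimages of the contacts, and extend $r$ as a positive function on their complement $M'$. Let $C^{i,\alpha}_\mu$ be the weighted H\"older space in which $r^{-\mu}u$ is measured on balls of radius comparable to $r$, rescaled to unit size. The $O(\cdot)$ estimates below hold in these rescaled norms too. We always measure unknowns in $C^{2,\alpha}_{3/2}$ and right-hand sides in $C^{0,\alpha}_{-1/2}$.

In normal coordinates, twice the mean curvature of a graph $y_3=U(y)$ is
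\begin{equation}\label{graph}
\big(\delta_{ij}+O(r^2+U^2+|DU|^2)\big)U_{ij}+O(r+|U|),
\end{equation}
with coefficients that are smooth functions of $(y,U,DU)$. Hence near each puncture
$$\cL=\Delta_y+O(r^2)D^2+O(r)D+O(1).$$
Since $3/2$ is not an integer, $\Delta_y$ has a right inverse between our spaces on a punctured disk, with norm independent of the radius. On a small disk, so does $\cL$. Given a right-hand side on $M'$, solve in this way near the punctures and cut off. Correct the remaining error by Lemma \ref{lem-runge}-1. Then subtract from the correction a Jacobi field with the same values and gradients at the punctures, using Lemma \ref{lem-runge}-2. This defines a bounded right inverse $\cR_M$ of $\cL$ on $M'$.

Near the punctures $\cL1=O(1)$ and $\cL\log r=O(|\log r|)$. So $\cR_M$ provides solutions of $\cL\psi_0=\cL\psi_1=0$ on $M'$ with
$$\psi_0=1+O(r^{3/2}),\qquad\psi_1=\log r+O(r^{3/2})$$
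at every puncture.

The other model is the Euclidean catenoid $r=a\cosh(y_3/a)$. We deform it along a scale invariant transverse field, equal to $\pm\partial_{y_3}$ on the two components of $\{r\ge2a\}$. Its Jacobi operator is Fredholm between our spaces, and the cokernel consists of the Jacobi fields that are $O(r^{-3/2})$. There are none except zero, since the bounded Jacobi fields of the catenoid come from translations and decay no faster than $1/r$ (see \cite{MPP}). Thus the linearized operator has a right inverse $\cR_C$. By scaling, its norm does not depend on $a$.

\medskip\noindent{\bf Step 2: the approximate solution.}
For small $a>0$, deform $M\cap\{r\ge a^{2/3}\}$ by $u_a=a\psi_1+a\log(2/a)\psi_0$. Near the punctures
$$u_a=a\log(2r/a)+O(a|\log a|\,r^{3/2}).$$
The two halves of the catenoid are $y_3=\pm a\log(2r/a)+O(a^3r^{-2})$. On $a^{2/3}\le r\le2a^{2/3}$ they differ from the deformed sheets by $O(a^{4/3})$, and we interpolate there with a cut-off function. We obtain a two-sided surface $M_a$ with one boundary component and Euler characteristic $1-2g$, hence of genus $g$.

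Let $H_a$ be its mean curvature. For $r\le2a^{2/3}$ we have $H_a-H=O(1)$. For $r\ge2a^{2/3}$ put $\tau=a|\log a|/r$, so that $|u_a|/r+|Du_a|+r|D^2u_a|=O(\tau)$. Since $\cL u_a=0$, formula \eqref{graph} gives $H_a-H=O(\tau^2+\tau^3/r)$. Altogether
\begin{equation}\label{error}
\|H_a-H\|\le Ca^{1/3}.
\end{equation}

\medskip\noindent{\bf Step 3: the exact solution.}
Deform $M_a$ by a function $u$, along the transverse directions already chosen. Twice the mean curvature becomes $2H_a+\cL_au+\mathcal Q_a(u)$. After rescaling by $1/r$, all pieces of $M_a$ have uniformly bounded geometry, and $u$ has size $r^{1/2}\|u\|$. So, for $u,u'$ small and with $C$ independent of $a$,
\begin{equation}\label{quad}
\|\mathcal Q_a(u)-\mathcal Q_a(u')\|\le C(\|u\|+\|u'\|)\|u-u'\| .
\end{equation}
The same rescaling shows that, as $a\to0$, the operator $\cL_a$ differs by $o(1)$ in norm from the operator of the catenoid on $\{r\le a^{1/4}\}$, and from $\cL$ on $\{r\ge a^{3/4}\}$.

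With a cut-off function, split a right-hand side as $f=f_1+f_2$, where $f_1$ is supported in $\{r\le2\sqrt a\}$ and $f_2$ in $\{r\ge\sqrt a\}$. Take functions $\chi_1,\chi_2$ equal to $1$ on these two sets, and vanishing for $r\ge a^{1/4}$ and for $r\le a^{3/4}$ respectively. Choosing them as slowly varying functions of $\log r$, their rescaled derivatives are $O(1/|\log a|)$. Then
$$\big\|\cL_a(\chi_1\cR_Cf_1+\chi_2\cR_Mf_2)-f\big\|=o(1)\|f\|,$$
so $\cL_a$ has a right inverse bounded independently of $a$. By \eqref{error}, \eqref{quad} and the contraction principle, there is $u$ with $\|u\|\le Ca^{1/3}$ such that the deformed surface has mean curvature $H$. Its boundary is a smooth curve of $P$ and converges to $\partial M$ in $C^{2,\alpha}$. The surface is smooth by elliptic regularity.

\medskip\noindent{\bf Step 4: embeddedness.}
On $\{r\le3a\}$ the surface, rescaled by $1/a$, is $C^1$ close to the catenoid. Let $r_1>0$ be small and fixed. On $\{2a\le r\le r_1\}$ the surface $M_a$ consists of two graphs whose difference is at least $c_1(a+r^2)$, for some $c_1>0$. Indeed, for $r\le2a^{2/3}$ they are within $O(a^{4/3})$ of the catenoid. For $r\ge2a^{2/3}$ we have $u_a\ge\frac14a|\log a|$, and the contact is nondegenerate. On the other hand
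$$|u|\le Ca^{1/3}r^{3/2}\le Ca^{1/12}(a+r^2),$$
so the two graphs stay disjoint. Away from the contacts the surface converges in $C^2$ to $M$, which is embedded there and transverse to $P$. Hence for small $a$ we have an embedded spanning surface.
\end{proof}

\section{Main Theorem}\label{sec-main}

\begin{Theorem}\label{main}
For every integer $g\ge1$ and every $\varepsilon\in(0,1)$ there is $\delta>0$ such that, whenever $|H-\frac12|<\delta$, there is an embedded spanning surface of genus $g$ and mean curvature $H$ whose boundary has curvature $1-\varepsilon<\kappa<1+\varepsilon$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem-neck}, it is enough to find a spanning disk with such a boundary, whose multiple points are nondegenerate contacts, at least $g$ in number. We first fix the constants.

Let $k\ge\max(g,4)$ be even, and let $G$ be the cyclic group of order $k$ of rotations about $\{o\}\times\rr$. Choose $w>0$ with $1-\varepsilon<\tanh w<\coth w<1+\varepsilon$. Take the double horn of Lemma \ref{lem-horn} for $\rho_0=w+3$, with its constants $z_0$ and $\ell$.

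For $d>0$, let $K\subset P$ be the closed convex hull of the $k$ images under $G$ of the halfplane $\{x\ge2d\}$. One of these images is $\{x\le-2d\}$. We write $N_\sigma(\cdot)$ for the open $\sigma$-neighborhood in $P$.

There is $x_k>0$, depending only on $k$, such that $\{x\ge x_k\}$ lies in the open sector of angle $2\pi/k$ at $o$ bisected by $\gamma$. So, for $d>x_k$, all $k$ halfplanes lie in $\{|x-d|\ge d-x_k\}$. The functions $\tanh(x-d)$ and $\tanh\rho/\cosh(x-d)$ are coordinates of a Klein model, in which convex hulls are Euclidean. Therefore
$$|\tanh\rho|\le\frac{\cosh(x-d)}{\cosh(d-x_k)}\qquad\text{on }K.$$
We can then fix $d>\ell+w+2$ so large that
\begin{equation}\label{corridor}
N_{w+2}(K)\cap\{|x-d|\le\ell\}\subset\{|\rho|\le w+3\}.
\end{equation}
Translate the double horn along $\gamma$ so that its waist lies in the plane $\{x=d\}$. By \eqref{corridor} and Lemma \ref{lem-horn}, there is a continuous lift
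$$\iota:N_{w+2}(K)\to\cB\setminus\Sigma,\qquad\pi\circ\iota=\mathrm{id},$$
which sends the points with $x\le d$ to $B$ and those with $x\ge d$ to $B^*$. Moreover the endpoints of $\omega$ are outside $N_{w+2}(K)$.

Let $T$ and $R$ be given by Lemma \ref{lem-rect} for this $d$ and for $T_0=8z_0$. Put $K_R=K\cap\overline{D(o,R)}$ and $R'=R+w+2$. Choose $\delta$ so that, for $|H-\frac12|<\delta$:
\begin{itemize}
\item the caps are defined up to radius $R'+1$;
\item Lemma \ref{lem-wedge} holds with radius $R'$, and Lemma \ref{lem-rect} holds;
\item the mean curvature of $\Sigma$ is larger than $H$ at all heights $t\le u_H(R')$.
\end{itemize}
Fix such an $H$.

A smooth $G$-invariant Jordan curve in $N_{w+2}(K_R)$ is called \emph{admissible} if $|\kappa-1|<\varepsilon$. A spanning disk $f:M\to\hh^2\times\rr$ with admissible boundary is called \emph{admissible} if:
\begin{itemize}
\item[(a)] $f$ is equivariant for an action of $G$ on $M$;
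\item[(b)] $f(M)\subset\cC(o,R')$;
\item[(c)] $f=\pi\circ\tilde f$ for a continuous $\tilde f:M\to\cB\setminus\Sigma$ with $\tilde f=\iota\circ f$ on $\partial M$.
\end{itemize}
Disks are considered up to reparametrization. An admissible disk is \emph{almost embedded} if it is a smooth limit of embedded admissible disks, with possibly varying boundaries.

\medskip\noindent{\bf Claim 1.} Admissibility is an open condition among equivariant immersed disks with mean curvature $H$ and boundary in $P$. A sequence of almost embedded disks, whose boundaries converge smoothly to an admissible curve, has a subsequence converging smoothly to an almost embedded disk.

\smallskip
Being a spanning disk with admissible boundary is an open condition. So is (b), by Lemma \ref{lem-cap}-2, and so is (c), because $\pi$ is a local homeomorphism on $\cB\setminus\Sigma$.

For the second statement, a diagonal argument reduces us to embedded disks $f_n$. Lemma \ref{lem-cpt} gives a limit $f$, which satisfies (a) and (b). The lifts $\tilde f_n$ are uniformly Lipschitz for the length metric of $\cB$, and $\pi$ is proper. So a subsequence converges to a lift $\tilde f:M\to\cB$ with the required boundary values. If $\tilde f$ met $\Sigma$, it would do so at an interior point of $M$, with $0<t\le u_H(R')$. There $M$ would touch from the inside a surface with mean curvature larger than $H$, which is impossible.

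\medskip\noindent{\bf Claim 2.} The multiple points of an almost embedded disk are contacts, and none is on the axis $\{o\}\times\rr$.

\smallskip
The first assertion is Lemma \ref{lem-cpt}. At a contact on the axis, the common tangent plane is $G$-invariant, hence horizontal. Rotations then preserve the two opposite mean curvature vectors, so $G$ fixes both preimages. But a generator of $G$ acts on $M$ as a nontrivial conformal automorphism of the disk, which has at most one interior fixed point.

\medskip
We now choose a path of boundaries. In the Klein model centered at $o$, take a smooth $G$-invariant convex body $K_1$ with positively curved boundary and $K_R\subset K_1\subset N_1(K_R)$. Let $K_0\subset K_1$ be a closed disk centered at $o$ with hyperbolic radius at most $1$. For $s\in[0,1]$, let $K_s=(1-s)K_0+sK_1$ be the Minkowski combination in that model, and set
$$\Gamma_s=\partial N_w(K_s).$$
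Passing to the parallel curve at distance $w$ changes a curvature $\kappa\ge0$ into
$$\frac{\kappa+\tanh w}{1+\kappa\tanh w}\in[\tanh w,\coth w).$$
So every $\Gamma_s$ is admissible. In geodesic polar coordinates $(r,\vartheta)$ about $o$, write $\Gamma_s=\{r=r_s(\vartheta)\}$. For a $C^2$ small, smooth, $G$-invariant function $v(\vartheta)$, the curves
$$\Gamma_{s,v}=\{r=r_s(\vartheta)+s\,v(\vartheta)\}$$
are admissible too, and $\Gamma_{1,v}$ encloses $K_R$. Let $\cK_v$ be the set of pairs $(s,M)$, where $M$ is an almost embedded disk with boundary $\Gamma_{s,v}$. By Claim 1, $\cK_v$ is compact.

\medskip\noindent{\bf Claim 3.} $\cK_v$ has exactly one element with $s=0$. It is embedded, and its Jacobi operator with Dirichlet condition is invertible. No element of $\cK_v$ with $s=1$ is embedded.

\smallskip
The curve $\Gamma_0$ is a circle. The rotational cap bounded by it lies in $\{x<d-\ell\}$, so it is admissible by Lemma \ref{lem-horn}-2. By Lemma \ref{lem-cap}, embedded admissible disks whose boundaries tend to $\Gamma_0$ are squeezed between caps that tend to this one. This gives uniqueness. The vertical component of the normal is a Jacobi field that does not vanish on the closed cap, and this gives invertibility.

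Suppose that $(1,M)\in\cK_v$ is embedded. By (c) and Lemma \ref{lem-horn}-3, $M$ does not meet the arc $\omega$. The endpoints of $\omega$ are outside $W$, so $\omega\cap W=\emptyset$. Let $\widehat Q$ be the union of $Q$ and its mirror image in $P$. It is a disk whose boundary is disjoint from $W$.

By Lemma \ref{lem-rect}, $W$ contains the boundary of a rectangle. This loop crosses the plane $\{x=d\}$ twice: at height $0$, in the interior of $\widehat Q$, and at height $T>8z_0$, outside $\widehat Q$. So it has linking number $\pm1$ with $\partial\widehat Q$. But $\partial W=M\cup\Omega$ is a sphere, hence $H_1(W)=0$, and the loop bounds in $W$. This is a contradiction.

\medskip\noindent{\bf Claim 4.} There are arbitrarily small $v$ with the following two properties. Near $\cK_v$, the pairs $(s,M)$, with $M$ admissible and bounded by $\Gamma_{s,v}$, form a one-dimensional manifold whose boundary points have $s\in\{0,1\}$. All contacts of all elements of $\cK_v$ are nondegenerate.

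\smallskip
Let $(s_0,M)\in\cK_0$. Choose an equivariant transverse field $\xi$ along $M$, equal to $\partial_r$ on $\partial M$. Nearby equivariant disks with boundary in $P$ are of the form $\exp(u\xi)$, with $u$ invariant. Denote their mean curvature by $H(u)$. The equations to be solved are
\begin{equation}\label{system}
H(u)-H=0,\qquad u|_{\partial M}-(r_s+sv-r_{s_0})=0 .
\end{equation}
The derivative with respect to $u$ is a Dirichlet problem for the Jacobi operator. It is Fredholm of index zero on invariant H\"older spaces, and it is invertible if $s_0=0$.

Let $s_0>0$. By Lemma \ref{lem-runge} and averaging over $G$, the derivative of \eqref{system} with respect to $(u,v)$ is onto. It remains onto if we add as further components the value, the gradient and the trace-free Hessian of the normal variation at the two preimages of a given contact. Here we use that, by Claim 2, the orbits of these two points are free and disjoint.

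The cokernel for $v=0$ is finite dimensional, so a finite dimensional space of functions $v$ suffices for surjectivity. Surjectivity is an open condition. The set $\cK_0$ is compact, and so is the set of its elements with a marked contact. Hence a single finite dimensional space $V$ of smooth invariant functions works in all cases.

It follows that, near $\cK_0$, the solutions $(s,v,M)$ with $v\in V$ form a manifold $\cN$ of dimension $\dim V+1$. (To avoid corners, let $s$ vary slightly beyond $[0,1]$.) Its charts are smoothly compatible by elliptic regularity. By Claim 1, as $v\to0$ in $V$ the elements of $\cK_v$ accumulate only on $\cK_0$, and their degenerate contacts accumulate only on degenerate contacts.

Near a degenerate contact of an element of $\cK_0$, write the two sheets as graphs in fixed coordinates. Their difference $h$ is a smooth function on an open subset of $\cN\times\rr^2$. Consider the map
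$$(h,\ D_yh,\ \det D_y^2h)$$
with values in $\rr^4$. At the contact, $D^2_yh$ has trace $4H$, hence rank one, so some trace-free variation changes its determinant to first order. By the choice of $V$, the map is a submersion there. Its zero set is thus locally a manifold of dimension $\dim V-1$, whose projection to $V$ has measure zero. Finitely many such neighborhoods cover all degenerate contacts of $\cK_0$.

By Sard's theorem, we can choose a small $v$ outside these projections that is a regular value of $\cN\to V$. We can also require it to be a regular value of the restrictions of this map to $\{s=0\}$ and $\{s=1\}$. This proves the claim.

\medskip
Fix $v$ as in Claim 4, and suppose that all elements of $\cK_v$ are embedded. Embeddedness is an open condition, so $\cK_v$ is open in the manifold of Claim 4. It is therefore a compact one-dimensional manifold. By Claim 3 it has exactly one boundary point, which is absurd.

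Hence some element of $\cK_v$ is not embedded. Its multiple points are nondegenerate contacts. They form a nonempty $G$-invariant set that misses the axis, so there are at least $k\ge g$ of them. Lemma \ref{lem-neck} now gives the required surface.
\end{proof}

\section*{Appendix: list of notations}

\begin{itemize}
\item[1)] Regions and surfaces:
\begin{itemize}
\item[$W$:] region bounded by an embedded spanning surface and by $\Omega$, see Section \ref{sec-comp};
\item[$\cB$:] double horn, with halves $B,B^*$ and projection $\pi$, see Section \ref{sec-horn};
\item[$\Sigma$:] wall of the double horn;
\item[$Q$:] section of the double horn bounded by the waist $\omega$;
\item[$\cC(y,R)$:] solid rotational cap over $D(y,R)$;
\item[$U_s$:] lenses, see Lemma \ref{lem-rect};
\item[$K$:] convex hull of $k$ halfplanes, see Section \ref{sec-main};
\item[$\cK_v$:] almost embedded disks bounded by the curves $\Gamma_{s,v}$.
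\end{itemize}
\item[2)] Constants, in the order in which they are chosen:
\begin{itemize}
\item[$k$:] order of the symmetry, determined by $g$;
\item[$w$:] approximate half-width of the corridors, determined by $\varepsilon$;
\item[$z_0,A,\eta$:] parameters of the double horn;
\item[$\ell$:] distance from the waist beyond which $B$ contains a vertical halfspace;
\item[$d$:] distance from $o$ to the plane of the waist;
\item[$T,R$:] height of the rectangle and size of the lobes, see Lemma \ref{lem-rect};
\item[$\delta$:] bound for $|H-\frac12|$;
\item[$a$:] size of the catenoidal necks.
\end{itemize}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Al} W. K. Allard, \emph{On the first variation of a varifold: boundary behavior}, Ann. of Math. 101 (1975), 418--446.

\bibitem{BS} P. B\'erard, R. Sa Earp, \emph{Examples of $H$-hypersurfaces in $\hh^n\times\rr$ and geometric applications}, Mat. Contemp. 34 (2008), 19--51.

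\bibitem{BMRS} F. Brito, W. Meeks III, H. Rosenberg, R. Sa Earp, \emph{Structure theorems for constant mean curvature surfaces bounded by a planar curve}, Indiana Univ. Math. J. 40 (1991), 333--343.

\bibitem{CS} H. I. Choi, R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985), 387--394.

\bibitem{E} J. M. Espinar, \emph{The spherical cap conjecture for immersed disks}, arXiv:2609.24766.

\bibitem{La} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956), 747--766.

\bibitem{MN} D. Maximo, I. Nunes, \emph{Constant mean curvature disks with circular boundary}, arXiv:2609.28929.

\bibitem{MPP} R. Mazzeo, F. Pacard, D. Pollack, \emph{Connected sums of constant mean curvature surfaces in Euclidean 3 space}, J. Reine Angew. Math. 536 (2001), 115--165.

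\bibitem{NP} B. Nelli, G. Pipoli, \emph{Constant mean curvature hypersurfaces in $\hh^n\times\rr$ with small planar boundary}, arXiv:2110.03985.

\bibitem{NPR} B. Nelli, G. Pipoli, G. Russo, \emph{On constant higher order mean curvature hypersurfaces in $\hh^n\times\rr$}, arXiv:2304.00349.

\bibitem{NSST} B. Nelli, R. Sa Earp, W. Santos, E. Toubiana, \emph{Uniqueness of $H$-surfaces in $\hh^2\times\rr$, $|H|\le1/2$, with boundary one or two parallel horizontal circles}, Ann. Global Anal. Geom. 33 (2008), 307--321.

\bibitem{NS} B. Nelli, B. Semmler, \emph{On hypersurfaces embedded in Euclidean space with positive constant $H_r$ mean curvature}, Indiana Univ. Math. J. 50 (2001), 989--1002.

\bibitem{RR} A. Ros, H. Rosenberg, \emph{Constant mean curvature surfaces in a half-space of $\rr^3$ with boundary in the boundary of the half-space}, J. Differential Geom. 44 (1996), 807--817.

\bibitem{SE} R. Sa Earp, \emph{Parabolic and hyperbolic screw motion surfaces in $\hh^2\times\rr$}, J. Aust. Math. Soc. 85 (2008), 113--143.

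\bibitem{Sc} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.

\bibitem{S} B. Semmler, \emph{The topology of large $H$-surfaces bounded by a convex curve}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 345--359.

\bibitem{TT} F. Tomi, A. J. Tromba, \emph{Extreme curves bound embedded minimal surfaces of the type of the disc}, Math. Z. 158 (1978), 137--145.

\bibitem{W} B. White, \emph{New applications of mapping degrees to minimal surface theory}, J. Differential Geom. 29 (1989), 143--162.

\end{thebibliography}

\end{document}
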